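\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qlin}{\sim_{\mathbb{Q}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\mult}{\operatorname{mult}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Boundedness of klt good minimal models]{A Short Proof of the Boundedness of klt Good Minimal Models}
\author{Claude}
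\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang proved that klt good minimal models with fixed numerical invariants are bounded, when they carry a Weil divisor that is nef and big over the base of the Iitaka fibration. We give a simpler proof. Starting from Birkar's theorems on polarised varieties and generalised pairs, we bound the nef threshold of the polarization by a single induction, using vanishing theorems and Castelnuovo--Mumford regularity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field is algebraically closed of characteristic zero, and all pairs are projective.
\medskip

A good minimal model is a pair $(X,B)$ with mild singularities and semiample $K_X+B$. To construct moduli spaces of such pairs, one first needs numerical conditions that confine them to finitely many families. When $K_X+B$ is ample, such conditions were found by Hacon, M\textsuperscript{c}Kernan and Xu \cite{HMX14,HMX18}. At the other extreme, when $K_X+B\qlin 0$, one has to add a polarization, and Birkar proved the following.

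\begin{thm}[{\cite[Corollary 1.6]{Bir23}}]\label{thm:cy}
Fix $d,v\in\bN$ and a DCC set $\Phi\subset\bQ^{\geq0}$. The klt Calabi--Yau pairs $(X,B)$ of dimension $d$, with coefficients in $\Phi$, that carry a nef and big Weil divisor $A$ with $\vol(A)\leq v$ are bounded. So are the pairs $(X,B+A)$ for which $A\geq0$.
\end{thm}

In intermediate Kodaira dimension, Birkar \cite{Bir22} treated slc good minimal models with an effective, relatively ample polarization, and M.~Zhu \cite{Zhu23} extended the klt case to real coefficients. Jiang then generalised Theorem \ref{thm:cy} to every Kodaira dimension, with no effectivity assumption. The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm}[{\cite[Theorem 1.3]{Jia23}}]\label{thm:main}
Fix $d\in\bN$, a DCC set $\Phi\subset\bQ^{\geq0}$, a finite set $\Gamma\subset\bQ^{>0}$ and $\sigma\in\bQ[t]$. Write $\cG_{klt}(d,\Phi,\Gamma,\sigma)$ for the collection of all $(X,B),A$ such that
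\begin{itemize}
\item $(X,B)$ is a $d$-dimensional klt pair with coefficients in $\Phi$,
\item $K_X+B$ is semiample, with associated contraction $f\colon X\to Z$,
\item $A$ is a $\bQ$-Cartier Weil divisor, nef and big over $Z$,
\item $\vol(A|_F)\in\Gamma$ for a general fiber $F$ of $f$, and
\item $(K_X+B+tA)^d=\sigma(t)$.
\end{itemize}
Then the pairs $(X,B)$ in this collection are bounded. So are the pairs $(X,B+A)$ for which $A\geq0$.
\end{thm}

Later work bounds $(X,B)$, for relatively ample $A$, without fixing $\sigma$. This was done in codimension one by Jiang, Jiao and M.~Zhu \cite{JJZ25}, and up to isomorphism by H.~Zhu \cite{Zhu26}. Those proofs use moduli spaces of the fibers and the minimal model program in families, and their conclusions do not concern the support of $A$.

\medskip
\noindent\textbf{Description of the proof.}
When $\dim Z>0$, results of Birkar show that a fixed multiple of $K_X+B$ is base point free. Theorem \ref{thm:main} then follows at once from his boundedness theorem for polarised nef pairs and the next statement.

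\begin{lthm}[Boundedness of nef threshold]\label{thm:A}
Given $d,l\in\bN$ and $P\in\bQ[t]$, there is $n\in\bN$ with the following property. Suppose that
\begin{itemize}
\item $(X,B)$ is a $d$-dimensional klt pair,
\item $L:=l(K_X+B)$ is Cartier and base point free,
\item $A$ is a $\bQ$-Cartier Weil divisor such that $A+tL$ is semiample and big for all integers $t\gg0$, and
\item $(A+tL)^d=P(t)$.
\end{itemize}
Then $A+tL$ is nef and big for every $t\geq n$.
\end{lthm}

As in \cite[Theorem 4.1]{Bir22} and \cite{Jia23}, we cut $X$ by a general $S\in|L|$ and use a bound for lc thresholds on $S$. From \cite{Jia23} we also keep the plan of making a fixed twist $N=A+aL$ big before making it nef. The proof there is a cyclic induction on three theorems. Here the induction involves Theorem \ref{thm:A} alone, and each of the three main estimates is obtained by simpler means.

\begin{itemize}
\item \emph{Bigness.} Positivity of $N|_S$ forces $H^i(X,kN)=0$ for $i\geq2$, so $h^0\geq\chi$, and $N^d>0$ makes $N$ big. The device is Mumford's \cite[Lecture 14]{Mum66}. These few lines replace all of \cite[\S3.3]{Jia23}, which compares the derivatives of two functions using restricted volumes and the differentiability theorem of \cite{LM09}.
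\item \emph{Nefness.} Let $\tau$ be the nef threshold of $N$ with respect to $L$, and $\alpha$ the lower bound for lc thresholds on $S$. Nadel vanishing and regularity give
\[
k\tau\leq(k-\alpha)\tau+d+2
\]
for some $k$. We have no control over $k$, but it cancels. Playing a threshold against itself in this way is an idea of Viehweg (see \cite{Vie95}), which Popa and Schnell \cite{PS14} combined with regularity. It replaces the cone theorem and the length of extremal rays for non-lc pairs \cite{Amb03,Fuj11}.
\item \emph{Lc thresholds.} We obtain $\alpha$ from a multiplicity estimate, in place of a direct appeal to \cite[Theorem 1.8]{Bir21b}.
\end{itemize}

The deep inputs that remain are Theorems \ref{thm:pol}, \ref{thm:cbf} and \ref{thm:gpair} below. They come from two earlier papers of Birkar, on which \cite{Jia23} relies as well. No result of \cite{Jia23} or \cite{Bir22} is used.

\section{Preliminaries}

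\noindent\textbf{Notations and conventions.}
\begin{enumerate}
\item For pairs and their singularities we follow \cite{KM98}, and for generalised pairs \cite{Bir21a}. Boundaries have rational coefficients. A pair is \emph{$\epsilon$-lc} if all its log discrepancies are at least $\epsilon$.
\item If $(X,B)$ is klt and $l(K_X+B)$ is Cartier, then all log discrepancies lie in $\frac1l\bZ$. Hence $(X,B)$ is $\frac1l$-lc and the coefficients of $B$ lie in $\frac1l\bZ$.
\item An \emph{integral divisor} is a $\bQ$-Cartier Weil divisor. We write $D\sim_qD'$ for $qD\sim qD'$.
\item In a proof, a number is \emph{fixed} if it depends only on the data fixed in the statement.
\end{enumerate}

\subsection{Bounded families of pairs}
A set of $d$-dimensional pairs $(X,B)$ is \emph{bounded} if there is $r\in\bN$ such that each $X$ has a very ample divisor $H$ with $H^d\leq r$ and $H^{d-1}\cdot\Supp B\leq r$. This agrees with the definition by finitely many projective families \cite[Lemma 2.20]{Bir19}.

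\begin{thm}[{\cite[Theorems 1.3 and 1.5]{Bir23}}]\label{thm:pol}
Fix $d\in\bN$ and a DCC set $\Phi\subset\bQ^{\geq0}$. Consider $d$-dimensional klt pairs $(X,B)$ with coefficients in $\Phi$ and $K_X+B$ nef, together with nef and big integral divisors $N$ on $X$.
\begin{enumerate}
\item There is $k\in\bN$, depending only on $d$ and $\Phi$, such that $|kN|$ defines a birational map whenever $N-(K_X+B)$ is pseudo-effective.
\item Fix $\epsilon,v>0$, and require that $(X,B)$ is $\epsilon$-lc and $\vol(K_X+B+N)\leq v$. Then the pairs $(X,B)$ are bounded, and so are the pairs $(X,B+N)$ for which $N\geq0$.
\end{enumerate}
\end{thm}

\subsection{Canonical bundle formula}
The next two results are used only in Lemma \ref{lem:index}. In the first, the set $\Psi$ is supplied by the ACC for lc thresholds \cite[Theorem 1.1]{HMX14}.

\begin{thm}[{\cite[Lemma 7.4]{Bir21a}}]\label{thm:cbf}
Given $d\in\bN$, a DCC set $\Phi\subset\bQ^{\geq0}$ and $u\in\bQ^{>0}$, there are $p,q\in\bN$ and a DCC set $\Psi\subset\bQ^{\geq0}$ with the following property. Let $(X,B)$ be a $d$-dimensional klt pair with coefficients in $\Phi$, such that $K_X+B$ is semiample and defines a contraction $f\colon X\to Z$ with $\dim Z>0$. Suppose that some integral divisor $G\geq0$ is ample over $Z$ and has volume $u$ on a general fiber. Then
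\[
K_X+B\sim_qf^*(K_Z+B_Z+M_Z)
\]
for a generalised klt pair $(Z,B_Z+M_Z)$, where $B_Z$ has coefficients in $\Psi$ and $p$ times the nef part is Cartier on some resolution of $Z$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{Bir21a}}]\label{thm:gpair}
Given $m,p\in\bN$, a DCC set $\Psi\subset\bQ^{\geq0}$ and $v\in\bQ^{>0}$, there is $l\in\bN$ with the following property. Let $(Z,B_Z+M_Z)$ be an $m$-dimensional generalised klt pair, where $B_Z$ has coefficients in $\Psi$ and $p$ times the nef part is Cartier on some resolution of $Z$. If $K_Z+B_Z+M_Z$ is ample of volume $v$, then $l(K_Z+B_Z+M_Z)$ is very ample.
\end{thm}

We number the results of \cite{Bir21a} as they are cited in \cite{Jia23,Zhu23}. In the revised version of \cite{Bir21a} the last theorem is Theorem 1.3, and the very ampleness is stated immediately after it.

\subsection{Vanishing and positivity}
Let $X$ be a normal projective variety of dimension $d$, and let $\Delta\geq0$ be a $\bQ$-divisor with $K_X+\Delta$ $\bQ$-Cartier. The multiplier ideal $\cJ=\cJ(X,\Delta)\subseteq\cO_X$ is trivial exactly where $(X,\Delta)$ is klt. We need three textbook facts.

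\begin{enumerate}
\item \emph{Nadel vanishing} \cite[Theorem 3.4.2]{Fuj17}. Let $D$ be Cartier with $D-(K_X+\Delta)$ nef and big, and let $g\colon X\to V$ be a morphism onto a projective variety. Then $H^i(X,\cJ\otimes\cO_X(D))$ and $R^ig_*(\cJ\otimes\cO_X(D))$ vanish for $i>0$. For klt $(X,\Delta)$ this is Kawamata--Viehweg vanishing.
\item \emph{Castelnuovo--Mumford regularity} \cite[Theorem 1.8.3]{Laz04}. If a coherent sheaf $\cF$ on a projective space satisfies $H^i(\cF(j-i))=0$ for all $i>0$, then $\cF(j)$ is globally generated.
\item \emph{Siu's criterion} \cite[Theorem 2.2.15]{Laz04}. If $M$ and $N$ are nef $\bQ$-divisors on $X$ and $c\,M^d>d\,M^{d-1}\cdot N$ for some $c\in\bN$, then $cM-N$ is big.
\end{enumerate}

\section{Boundedness}

We prove two lemmas, then Theorem \ref{thm:A}, and finally Theorem \ref{thm:main}.

\subsection{Boundedness of the index}
Let $(X,B),A$ belong to $\cG_{klt}(d,\Phi,\Gamma,\sigma)$. Since $K_X+B\qlin0$ over $Z$, the base point free theorem \cite[Theorem 3.24]{KM98} shows that $A$ is semiample over $Z$. It therefore defines a birational contraction $X\to Y$ over $Z$. Both $K_X+B$ and $A$ are the pullbacks of their pushdowns to $Y$, and the pushdown of $A$ is ample over $Z$. In particular,
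\begin{equation}\label{eq:semiample}
A+t(K_X+B)\ \text{ is semiample and big for all integers } t\gg0.
\end{equation}

The following consequence of Birkar's results is known; compare \cite[\S3.1]{Jia23}.

\begin{lemma}\label{lem:index}
There is $l\in\bN$, depending only on $(d,\Phi,\Gamma,\sigma)$, such that $l(K_X+B)$ is Cartier and base point free for every member of $\cG_{klt}(d,\Phi,\Gamma,\sigma)$ with $\dim Z>0$.
\end{lemma}

\begin{proof}
We may fix $m=\dim Z$ and, passing to $Y$, take $A$ to be ample over $Z$. Theorem \ref{thm:pol}(1), applied on a general fiber $F$, gives a fixed $k$ with $h^0(F,kA|_F)>0$; this is trivial if $F$ is a point. By generic base change $f_*\cO_X(kA)\neq0$. So there is an integral divisor $0\leq G\sim kA+f^*D$, where $D$ is a sufficiently ample Cartier divisor on $Z$.

The divisor $G$ is ample over $Z$, and $\vol(G|_F)$ lies in the finite set $k^{d-m}\Gamma$. Hence Theorem \ref{thm:cbf} gives $K_X+B\sim_qf^*(K_Z+B_Z+M_Z)$ with fixed $p,q,\Psi$. The divisor $K_Z+B_Z+M_Z$ is ample, and the coefficient of $t^{d-m}$ in $\sigma$ equals
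\[
\binom dm\vol(A|_F)\vol(K_Z+B_Z+M_Z).
\]
Thus $\vol(K_Z+B_Z+M_Z)$ takes finitely many values. By Theorem \ref{thm:gpair}, a fixed multiple $l(K_Z+B_Z+M_Z)$ is very ample. Choosing $l$ divisible by $q$ finishes the proof.
\end{proof}

\subsection{Boundedness of lc thresholds}
The next lemma will be applied to the divisors $S\in|L|$. The estimate in its second part is a standard one; compare \cite[Proposition 4.2]{Bir19}.

\begin{lemma}\label{lem:lct}
Given $d,v\in\bN$, $\epsilon\in\bQ^{>0}$ and a DCC set $\Phi\subset\bQ^{\geq0}$, there are $r\in\bN$ and a rational number $\alpha\in(0,1)$ with the following property. Suppose that
\begin{itemize}
\item $(X,B)$ is a $d$-dimensional $\epsilon$-lc pair with coefficients in $\Phi$,
\item $N$ is a nef and big integral divisor with $N^d\leq v$, and
\item $K_X+B$ and $N-(K_X+B)$ are nef.
\end{itemize}
Then:
\begin{enumerate}
\item there is a very ample $H$ with $H^d\leq r$, $H^{d-1}\cdot\Supp B\leq r$ and $H-N$ big;
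\item $(X,B+\alpha E)$ is klt for every $\bQ$-divisor $0\leq E\qlin N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Theorem \ref{thm:pol}(1), $|kN|$ defines a birational map for a fixed $k$. Resolve this map by $\mu\colon X'\to X$ with $X'$ smooth. Let $M$ be the pullback to $X'$ of a general hyperplane, and let $D\in|kN|$ be the corresponding member. Then $M$ is reduced and $M\leq\mu^*D$. As $M$ and $\mu^*N$ are nef,
\[
M^d\geq1\qquad\text{and}\qquad M^{d-1}\cdot\mu^*N\leq k^{d-1}v.
\]
By Siu's criterion, $cM-\mu^*N$ is big for $c=dk^{d-1}v+1$.

Since $\vol(K_X+B+D)\leq(k+1)^dv$, Theorem \ref{thm:pol}(2) gives a fixed $r$ and a very ample $H$ with $H^d\leq r$ and $H^{d-1}\cdot\Supp(B+D)\leq r$. Now $\mu_*M\leq\Supp D$, so
\[
H^{d-1}\cdot N\leq c\,H^{d-1}\cdot\mu_*M\leq cr.
\]
By Siu's criterion again, $(dcr+1)H-N$ is big. Replace $H$ by $(dcr+1)H$ and enlarge $r$.

(2) By (1), the couples $(X,\Supp B)$, polarized by $H$, are fibers of finitely many polarized families. Resolving generic fibers and using Noetherian induction, we find a log resolution $\pi\colon W\to X$ of $(X,B)$ and a very ample divisor $H_W$ on $W$ such that $\pi^*H\cdot H_W^{d-1}<b$ for a fixed integer $b\geq2$. At every closed point $w\in W$,
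\[
\mult_w\pi^*E\leq\pi^*E\cdot H_W^{d-1}\leq\pi^*H\cdot H_W^{d-1}<b,
\]
so $(W,\frac1b\pi^*E)$ is klt \cite[Proposition 9.5.13]{Laz04}. Write $K_W+B_W=\pi^*(K_X+B)$. Then $B_W\leq(1-\epsilon)\Sigma$ for a reduced simple normal crossing divisor $\Sigma$, and
\[
B_W+\tfrac{\epsilon}{b}\pi^*E\leq(1-\epsilon)\Sigma+\epsilon\cdot\tfrac1b\pi^*E.
\]
The right side is klt, being a convex combination of an lc boundary and a klt boundary with positive weight on the latter. So $\alpha=\epsilon/b$ works.
\end{proof}

\subsection{Boundedness of nef threshold}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:A}}]
We argue by induction on $d$. The hypotheses imply that $P(t)>0$ for $t\gg0$, which settles the case $d=1$. Let $g\colon X\to V\subseteq\bP^h$ be the morphism given by $|L|$, where $V$ is the image. If $V$ is a point, then $L\sim0$ and there is nothing to prove. So let $d\geq2$ and $\dim V\geq1$.

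\smallskip
\textit{Step 1.} We make a fixed twist of $A$ positive on a general $S\in|L|$.

Put $K_S+B_S=(K_X+B+S)|_S$. By Bertini's theorem, $(S,B_S)$ is klt, possibly disconnected, and $A|_S$ is integral. The divisor $L_S:=l(K_S+B_S)\sim(l+1)L|_S$ is Cartier and base point free. Since $S$ is general, $A|_S+tL_S$ is semiample and big on each component for integers $t\gg0$. Moreover,
\[
(A|_S+tL_S)^{d-1}=\bigl(A+(l+1)tL\bigr)^{d-1}\cdot L=\tfrac1dP'\bigl((l+1)t\bigr)
\]
is a fixed polynomial.

If $\dim V\geq2$, then $S$ is irreducible and the induction hypothesis applies to it. If $\dim V=1$, then $L_S\equiv0$, so $A|_S$ is already nef and big on each component. In both cases there is a fixed $a\in\bN$ such that $N:=A+aL$ satisfies
\begin{equation}\label{eq:N}
N^d>0\qquad\text{and}\qquad N|_S-(K_S+B_S)\ \text{ is nef and big}
\end{equation}
on each component of every general $S$. As $K_S+B_S$ is nef, $N|_S$ is nef and big too.

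\smallskip
\textit{Step 2.} We show that $N$ is big.

Let $k\in\bN$ be such that $kN$ is Cartier. By \eqref{eq:N} and Kawamata--Viehweg vanishing, $\cO_S(kN+jL)$ has no higher cohomology for $j\geq1$. For $i\geq2$, the restriction sequences of $S\subset X$ therefore give injections
\[
H^i(X,kN)\hookrightarrow H^i(X,kN+L)\hookrightarrow H^i(X,kN+2L)\hookrightarrow\cdots.
\]
These groups are eventually zero, because $kN+jL-(K_X+B)$ is nef and big for $j\gg0$. So $H^i(X,kN)=0$ for $i\geq2$, and
\[
h^0(X,kN)\geq\chi(X,kN)=\frac{N^d}{d!}k^d+O(k^{d-1}).
\]
Hence $N$ is big. Choose a $\bQ$-divisor $0\leq E\qlin N$.

\smallskip
\textit{Step 3.} We find a fixed $\alpha\in(0,1)$ such that $(X,B+\alpha E)$ is klt outside finitely many fibers of $g$.

Take a log resolution $\pi\colon W\to X$ of $(X,B+E)$, and choose $S$ anew, general also with respect to $\pi$ and $E$. Each component of $(S,B_S)$ is $\frac1l$-lc with coefficients in $\frac1l\bZ$, and $N|_S$ has volume at most $\frac1dP'(a)$ on it. By \eqref{eq:N} and Lemma \ref{lem:lct}(2), the pair $(S,B_S+\alpha E|_S)$ is klt for a fixed rational $\alpha\in(0,1)$.

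Write $K_W+\Delta_W=\pi^*(K_X+B+\alpha E)$. The divisor $S_W=\pi^*S$ is smooth, birational to $S$ and transversal to $\Delta_W$, and $K_{S_W}+\Delta_W|_{S_W}$ is the pullback of $K_S+B_S+\alpha E|_S$. So a component of $\Delta_W$ with coefficient at least $1$ does not meet $S_W$. Its image in $\bP^h$ then misses a hyperplane, and is a point.

\smallskip
\textit{Step 4.} We bound $\tau:=\min\{t\geq0\mid N+tL\text{ is nef}\}$.

By convexity, $N+tL$ is nef and big for every $t>\tau$. Since $N+tL$ is semiample for large integers $t$, we can choose $k\in\bN$, not necessarily fixed, such that $kN$ is Cartier and $g^*g_*\cO_X(kN)\to\cO_X(kN)$ is surjective. Put
\[
\cF:=g_*\bigl(\cJ(X,B+\alpha E)\otimes\cO_X(kN)\bigr).
\]
For every integer $j>(k-\alpha)\tau+1$, the divisor
\[
kN+jL-(K_X+B+\alpha E)\qlin(k-\alpha)N+\bigl(j-\tfrac1l\bigr)L
\]
is nef and big. Nadel vanishing and the Leray spectral sequence give $H^i(V,\cF(j))=0$ for such $j$ and all $i>0$. As $\dim V\leq d$, Castelnuovo--Mumford regularity shows that $\cF(e)$ is globally generated for
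\[
e:=\lfloor(k-\alpha)\tau\rfloor+d+2.
\]

By Step 3, the inclusion $\cF\subseteq g_*\cO_X(kN)$ is an equality outside a finite set. By the choice of $k$, the base locus of $|kN+eL|$ therefore lies in finitely many fibers of $g$. Since $kN+eL$ is nef on every fiber, it is nef. The definition of $\tau$ now yields
\[
k\tau\leq e\leq(k-\alpha)\tau+d+2,\qquad\text{hence}\qquad\tau\leq\frac{d+2}{\alpha}.
\]
Any integer $n>a+(d+2)/\alpha$ has the required property.
\end{proof}

\subsection{Boundedness of klt good minimal models}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $\dim Z=0$, then $(X,B)$ is a klt Calabi--Yau pair with coefficients in $\Phi$, so it is $\epsilon$-lc for a fixed $\epsilon>0$ \cite[Lemma 2.48]{Bir19}. The divisor $N:=A$ is nef and big with $\vol(K_X+B+N)=\sigma(1)$, and Theorem \ref{thm:pol}(2) gives both assertions.

Suppose that $\dim Z>0$. Take $l$ from Lemma \ref{lem:index} and a member $L\in|l(K_X+B)|$. Then $(X,B)$ is $\frac1l$-lc, and
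\[
P(t):=(A+tL)^d=(lt)^d\,\sigma\bigl(\tfrac1{lt}\bigr)
\]
is a fixed polynomial. By \eqref{eq:semiample}, Theorem \ref{thm:A} applies; let $n$ be the fixed number it provides. The integral divisor $N:=A+(n+1)L$ is nef and big, and
\[
\vol(K_X+B+N)=P\bigl(n+1+\tfrac1l\bigr)
\]
is fixed. So the pairs $(X,B)$ are bounded by Theorem \ref{thm:pol}(2). When $A\geq0$ we have $N\geq A\geq0$. The same theorem then bounds the pairs $(X,B+N)$, and with them the pairs $(X,B+A)$.
\end{proof}

\begin{rem}
The argument also recovers Theorems A, B and C of \cite{Jia23}. Indeed, $K_X+B+tA$ is nef and big for $0<t\leq\frac1{nl}$, and for all $t>0$ if $\dim Z=0$. Moreover, Lemma \ref{lem:lct}(1) applies to the divisor $N$ above and gives a very ample $H$ of bounded degree with $H-N$ big. Since $N-A$ and $N-(K_X+B)$ are nef, $H-A$ is big and $(K_X+B)\cdot H^{d-1}\leq H^d$.
\end{rem}

\begin{thebibliography}{HMX18}

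\bibitem[Amb03]{Amb03} F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003), 214--233.

\bibitem[Bir19]{Bir19} C.~Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. \textbf{190} (2019), 345--463.

\bibitem[Bir21a]{Bir21a} C.~Birkar, \emph{Boundedness and volume of generalised pairs}, arXiv:2103.14935.

\bibitem[Bir21b]{Bir21b} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

\bibitem[Bir22]{Bir22} C.~Birkar, \emph{Moduli of algebraic varieties}, arXiv:2211.11237.

\bibitem[Bir23]{Bir23} C.~Birkar, \emph{Geometry of polarised varieties}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{137} (2023), 47--105.

\bibitem[Fuj11]{Fuj11} O.~Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

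\bibitem[Fuj17]{Fuj17} O.~Fujino, \emph{Foundations of the minimal model program}, MSJ Memoirs 35, Mathematical Society of Japan, 2017.

\bibitem[HMX14]{HMX14} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[HMX18]{HMX18} C.~D.~Hacon, J.~M\textsuperscript{c}Kernan and C.~Xu, \emph{Boundedness of moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018), 865--901.

\bibitem[Jia23]{Jia23} X.~Jiang, \emph{Boundedness of klt good minimal models}, arXiv:2312.03313.

\bibitem[JJZ25]{JJZ25} X.~Jiang, J.~Jiao and M.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations with bounded bases}, arXiv:2504.05243.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics 134, Cambridge University Press, 1998.

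\bibitem[Laz04]{Laz04} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem[LM09]{LM09} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[Mum66]{Mum66} D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Annals of Mathematics Studies 59, Princeton University Press, 1966.

\bibitem[PS14]{PS14} M.~Popa and C.~Schnell, \emph{On direct images of pluricanonical bundles}, Algebra Number Theory \textbf{8} (2014), 2273--2295.

\bibitem[Vie95]{Vie95} E.~Viehweg, \emph{Quasi-projective moduli for polarized manifolds}, Springer, 1995.

\bibitem[Zhu23]{Zhu23} M.~Zhu, \emph{Boundedness of stable minimal models with klt singularities}, arXiv:2311.12665.

\bibitem[Zhu26]{Zhu26} H.~Zhu, \emph{Boundedness of polarized log Calabi--Yau fibrations}, arXiv:2610.13178.

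\end{thebibliography}

\end{document}
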